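\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\numberwithin{figure}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\tikzset{nd/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\scriptsize},
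dbl/.style={double,double distance=2pt}, bld/.style={line width=2.4pt}}

\begin{document}

\title[Non-arithmetic Coxeter polytopes]
{Non-arithmetic Coxeter polytopes in the hyperbolic space of dimension $13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Coxeter polytope of finite volume with $31$ facets
in the hyperbolic space of dimension $13$ whose reflection group is not arithmetic.
This is the lowest dimension in which no such group was known.
We also show that the number of commensurability classes of Coxeter polytopes
in this dimension grows at least exponentially with the volume.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
By a \emph{Coxeter polytope} in the hyperbolic space $\HH^n$,
we mean a convex polyhedron $X$ of finite volume
whose dihedral angles are of the form $\pi/m$ with integers $m\ge 2$.
The reflections in the facets of $X$ generate a lattice $\Gamma(X)$ in the isometry group of $\HH^n$,
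with fundamental domain $X$.
We call $X$ \emph{arithmetic} or \emph{quasi-arithmetic} if $\Gamma(X)$ is so
(see Theorem~\ref{thm:criterion}).
Two Coxeter polytopes are \emph{commensurable} if their groups are commensurable up to conjugation.

Non-arithmetic lattices exist in every dimension by Gromov and Piatetski-Shapiro~\cite{GPS},
and arithmetic Coxeter polytopes exist for $n\le 19$ and $n=21$
by Vinberg~\cite{V72}, Vinberg and Kaplinskaya~\cite{VK} and Borcherds~\cite{B87}.
It is a basic problem to find the dimensions in which non-arithmetic Coxeter polytopes exist.
The best result so far is due to Vinberg~\cite{V15}, who obtained them for
\begin{equation}\label{eq:list}
n\le 12,\qquad n=14,\qquad n=18.
\end{equation}
In this paper, we settle the first case missing from this list.

\begin{theorem}\label{thm:main}
There exists a non-compact Coxeter polytope $P$ in $\HH^{13}$ with $31$ facets
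and with dihedral angles $\pi/2$, $\pi/3$ and $\pi/4$ that is not arithmetic.
The adjoint trace field of $\Gamma(P)$ is $\Q(\sqrt2)$, and $P$ is not even quasi-arithmetic.
\end{theorem}

Together with~\eqref{eq:list}, this gives the following:

\begin{corollary}
Non-arithmetic Coxeter polytopes exist in $\HH^n$ for every $n$ with $2\le n\le 14$.
\end{corollary}

The polytope $P$ is the union of a polyhedron $K$ with $23$ facets,
which has a symmetry of order $4$,
and four copies of an arithmetic Coxeter polytope $Q$ with $18$ facets.
The polyhedron $K$ is not a Coxeter polytope, because it has four dihedral angles $2\pi/3$.
Each of them is filled up to $\pi$ by an angle $\pi/3$ of a copy of $Q$.
The irrationality that makes $P$ non-arithmetic is already present in $K$.

Eight copies of $Q$ can be assembled into a piece that joins two copies of $K$.
By means of this piece, we obtain many more examples.

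\begin{theorem}\label{thm:growth}
There exists a constant $c>1$ such that, for every sufficiently large $v$,
the Coxeter polytopes in $\HH^{13}$ of volume at most $v$ that are not quasi-arithmetic
form at least $c^{v}$ commensurability classes.
In particular, $\HH^{13}$ contains infinitely many pairwise incommensurable Coxeter polytopes.
\end{theorem}

\begin{remark}
We do not settle the other dimensions missing from~\eqref{eq:list}.
In particular, the cases $n=15,16,17$ remain open.
\end{remark}

\medskip
Let us recall the earlier work on these questions.
The first non-arithmetic Coxeter polytopes of dimension at least $3$
were found by Makarov~\cite{Mak} and Vinberg~\cite{V67}.
In~\cite{Ruz}, Ruzmanov gave examples for $6\le n\le 10$.
In~\cite{V15}, Vinberg reached the dimensions~\eqref{eq:list}
by gluing Coxeter polytopes along a common facet, in the manner of~\cite{GPS}.
In~\cite{All}, Allcock constructed infinitely many Coxeter polytopes in each dimension $n\le 19$
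by repeated doubling, which does not change the commensurability class.
Arithmetic Coxeter polytopes form only finitely many commensurability classes
(\cite{ABSW}, \cite{Nik}).
In~\cite{BDR}, Bogachev, Douba and Raimbault showed that chains of compact polytopes
give infinitely many classes for $n=4,5$.
In~\cite{GMZZ}, Guo, Ma, Zang and Zheng proved the exponential growth of the number of classes
of non-compact polytopes for $n=4,5,6,7,9$.

We borrow several ideas.
Our proof of the finiteness of the volume is a form of
Vinberg's method of critical subdiagrams~\cite[\S4]{V85}.
The joining piece is a variant of the doubling of~\cite{All},
and it is used to build chains as in~\cite{BDR} and~\cite{GMZZ}.
The counting argument rests on the classical commutator estimate of Zassenhaus
(see~\cite[Chapters VIII and IX]{Rag}).
The relation to the method of Borcherds~\cite{B87} is explained in Remark~\ref{rem:Borcherds}.

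\medskip
The plan of the paper is the following.
Section~\ref{sec:tools} collects the facts on Coxeter diagrams that we need.
In Section~\ref{sec:roots}, we write down the vectors that define $K$ and $Q$.
In Sections~\ref{sec:Q} and~\ref{sec:K}, we show that $Q$ and $K$ have finite volume.
Theorems~\ref{thm:main} and~\ref{thm:growth} are proved
in Sections~\ref{sec:proofmain} and~\ref{sec:proofgrowth}.
No step requires a computer.

\medskip
{\bf Conventions.}
A polyhedron is an intersection of finitely many closed half-spaces.
A ridge is a face of codimension $2$.
Subdiagrams are always induced subdiagrams.
We put $\eps:=1+\sqrt2$.

\section{Tools from Coxeter diagrams}\label{sec:tools}
\subsection{Roots and polyhedra}
Let $V$ be a real vector space with a symmetric bilinear form
$\intf{\phantom{a},\phantom{a}}$ of signature $(13,1)$.
We fix a connected component $\PPP$ of $\{x\in V\mid \intf{x,x}<0\}$,
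and put $\HH^{13}:=\PPP/\R_{>0}$.
The isometry group $G$ of $\HH^{13}$ consists of the linear isometries of $V$ preserving $\PPP$.
A \emph{root} is a vector $r$ with $\intf{r,r}=2$.
It defines a reflection $s_r\colon x\mapsto x-\intf{x,r}r$,
a hyperplane $H_r$ of $\HH^{13}$,
and a half-space $H_r^-$ given by $\intf{x,r}\le 0$.
For a finite set $\Pi$ of roots, we put
$$
C(\Pi):=\{x\in V\mid \intf{x,r}\le 0\ \text{ for all } r\in\Pi\},
\qquad
P(\Pi):=\bigcap_{r\in \Pi}H_r^-.
$$

\begin{lemma}\label{lem:nest}
Let $r,r'$ be roots such that $\intf{r,r'}\le -2$ and
$H_r^-\cap H_{r'}^-$ has an interior point.
Then $H_{-r}^-$, and in particular $H_r$, lies in the interior of $H_{r'}^-$.
\end{lemma}
\begin{proof}
The vector $r+r'$ has non-positive square-norm, and has a negative product with a vector of $\PPP$.
Hence it is a non-zero vector of the closure $\overline{\PPP}$,
and $\intf{x,r}+\intf{x,r'}<0$ holds for all $x\in\PPP$.
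\end{proof}

We say that $\Pi$ is \emph{admissible} if the product of any two distinct elements is
$0$, $-1$, $-\sqrt2$, $-2$ or less than $-2$.
In the \emph{diagram} of $\Pi$, these five cases are shown by
no edge, a simple edge, a double edge, a bold edge and a dotted edge.
A subdiagram is \emph{elliptic} if its Gram matrix is positive-definite.
If $\Pi$ is admissible and $P(\Pi)$ has an interior point,
then every elliptic subdiagram with $k$ nodes defines a face of $P(\Pi)$ of codimension $k$,
and the dihedral angles of $P(\Pi)$ are $\pi/2$, $\pi/3$ or $\pi/4$ (see~\cite[\S3]{V85}).

A minimal non-elliptic subdiagram is called \emph{critical}.
By the classifications of Coxeter and Lann\'er (see the tables in~\cite{V85}),
a critical subdiagram of an admissible set is one of the following:
\begin{itemize}
\item[(a)] a dotted edge;
\item[(b)] a cycle of length $3$, $4$ or $5$ made of simple edges and at least one double edge;
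\item[(c)] a connected affine diagram, of type
$\wt A_k$, $\wt B_k$, $\wt C_k$, $\wt D_k$, $\wt E_k$ or $\wt F_4$.
\end{itemize}
A connected affine diagram $J$ has \emph{rank} $|J|-1$.
It has a \emph{null vector}, that is,
a linear combination of $J$ with positive coefficients that is orthogonal to $J$.
A \emph{cusp diagram} in a set of roots is a family of mutually orthogonal
connected affine diagrams whose ranks add up to $12$.

\subsection{Finiteness of the volume}
In the next two lemmas, $\Pi$ is a finite set of roots spanning $V$, not necessarily admissible.
For $x\in V$, we put $\Pi_x:=\Pi\cap x^{\perp}$.
We say that $x\in C(\Pi)$ is \emph{bad} if $\intf{x,x}>0$ and $\Pi_x$ spans $x^\perp$.
In this case $x^\perp$ is indefinite.
Hence $\Pi_x$, if it is admissible, contains a critical subdiagram.

\begin{lemma}\label{lem:volume}
Suppose that $z\in \PPP\cap C(\Pi)$ is a non-negative linear combination of $\Pi$,
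and that $\Pi_z$ is linearly independent.
Then $P(\Pi)$ has an interior point.
If moreover there are no bad vectors,
then $C(\Pi)\subset\overline{\PPP}$ and $P(\Pi)$ has finite volume.
\end{lemma}
\begin{proof}
Since $\Pi_z$ is linearly independent,
a small perturbation of $z$ has negative products with all of $\Pi$.
The cone $C(\Pi)$ contains no line, and hence is generated by its finitely many extremal rays.
If $x$ generates such a ray, then $\Pi_x$ spans $x^\perp$.
If $x$ is not bad, then $\intf{x,x}\le 0$, and $\intf{x,z}\le0$ gives $x\in\overline{\PPP}$.
Thus $P(\Pi)$ is the convex hull of finitely many ordinary and ideal points.
\end{proof}

\begin{lemma}\label{lem:cusp}
Suppose that $P(\Pi)$ has an interior point, and let $J_1,\dots,J_m$ be a cusp diagram in $\Pi$.
If $x\in C(\Pi)$ is orthogonal to the null vector of one of the $J_k$, then $\intf{x,x}=0$.
\end{lemma}
\begin{proof}
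The null vectors have negative products with an interior point, and hence are non-zero.
Being isotropic and mutually orthogonal, they are multiples of a single vector $f$.
Thus $x$ is orthogonal to all of them.
As their coefficients are positive and $x\in C(\Pi)$,
the vector $x$ is orthogonal to $J_1\cup\dots\cup J_m$.
By the condition on the ranks, this set spans $f^\perp$. Hence $x\in\R f$.
\end{proof}

\subsection{Arithmeticity}
Let $X$ be a Coxeter polytope.
A \emph{cyclic product} of $X$ is a number
$\intf{r_1,r_2}\intf{r_2,r_3}\cdots\intf{r_k,r_1}$,
where $r_1,\dots,r_k$ are roots defining facets of $X$.

\begin{theorem}[Vinberg~\cite{V67}, \cite{V71}]\label{thm:criterion}
The adjoint trace field of $\Gamma(X)$ is generated by the cyclic products of $X$.
Suppose that $X$ is not compact.
Then $X$ is quasi-arithmetic if and only if all cyclic products are in $\Q$,
and arithmetic if and only if they are all in $\Z$.
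\end{theorem}

\section{The roots}\label{sec:roots}
\subsection{The space $V$}
Let $T$ be the tree with the $15$ nodes
$$
c_1,\dots,c_7,\qquad u_i,\ v_i\quad(i\in\Z/4\Z)
$$
and the simple edges $c_jc_{j+1}$, $u_iv_i$, $c_7v_0$, $c_7v_2$, $c_1v_1$, $c_1v_3$
(see Figure~\ref{fig:core}).
We consider the real vector space with basis $T$ and with the Gram matrix given by this diagram.
The set $T\setminus\{c_4\}$ is the union of two diagrams of type $\wt E_6$.
Each of their null vectors has product $-1$ with $c_4$ and is orthogonal to the other nodes.
Hence the form descends to the quotient $V$ by the relation
\begin{equation}\label{eq:e}
\begin{aligned}
e&:=c_5+2c_6+3c_7+2v_0+u_0+2v_2+u_2\\
&\phantom{:}=c_3+2c_2+3c_1+2v_1+u_1+2v_3+u_3 .
\end{aligned}
\end{equation}
The space $V$ is the orthogonal sum of the hyperbolic plane spanned by $e$ and $c_4$
and the span of $T\setminus\{c_3,c_4,c_5\}$, which is of type $2E_6$.
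Therefore $V$ has signature $(13,1)$.
The permutation
$$
\sigma\colon\quad c_j\mapsto c_{8-j},\qquad u_i\mapsto u_{i+1},\qquad v_i\mapsto v_{i+1}
$$
induces an isometry of $V$ of order $4$.

\begin{remark}\label{rem:Borcherds}
The lattice generated by $T$ is the orthogonal complement of a root lattice of type $2E_6$
in the even unimodular lattice of signature $(25,1)$.
Borcherds~\cite{B87} introduced the study of such complements through the faces of
Conway's chamber~\cite{Con}, and Allcock~\cite{All} used these faces as a supply of arithmetic
Coxeter polytopes.
We keep the tree $T$ from this setting, but add to it roots with irrational coordinates.
Our proofs do not depend on the embedding.
\end{remark}

\subsection{The roots of $K$}
We put
\begin{equation}\label{eq:wtn}
\begin{aligned}
w_0&:=2u_3+4v_3+3v_1+6c_1+5c_2+4c_3+3c_4+2c_5+c_6,\\
t_0&:=\tfrac13\bigl(\eps w_0-(v_0+2u_0)-\sqrt2\,(v_2+2u_2)\bigr),\\
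n_0&:=w_0-v_0,
\end{aligned}
\end{equation}
and denote by $w_i,t_i,n_i$ the images of these vectors by $\sigma^i$.
Note that $w_0$ is the null vector of a subdiagram of type $\wt E_8$.

\begin{proposition}\label{prop:rootsK}
The vectors $t_i$ and $n_i$ are roots.
The products of $w_0,t_0,n_0$ with $T\cup\{t_0,\dots,t_3\}$ are given in Table~\ref{table:K},
and the products not shown there are $0$.
For $i\ne j$, we have $\intf{w_i,w_j}=\intf{w_i,n_j}=\intf{n_i,n_j}=-6$.
\end{proposition}

\begin{table}[ht]
$$
\begin{array}{c|ccccc|cccc}
 & c_7 & v_0 & u_0 & u_1 & u_2 & t_0 & t_1 & t_2 & t_3\\ \hline
w_0 & -1 & 0 & 0 & -3 & 0 & 0 & -2\sqrt2 & -2\eps & -2\\
t_0 & 0 & 0 & -1 & -\eps & -\sqrt2 & 2 & 0 & -2 & 0\\
n_0 & 0 & -2 & 1 & -3 & 0 & 0 & -2\sqrt2 & -2\eps & -2
\end{array}
$$
\caption{The products of $w_0$, $t_0$ and $n_0$}\label{table:K}
\end{table}

\begin{proof}
The products with $T$ are read off from~\eqref{eq:wtn}.
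Applying $\sigma^j$, we see that $t_j$ is orthogonal to all $c_i$ and $v_i$,
and that its products with $u_j,u_{j+1},u_{j+2},u_{j+3}$ are $-1,-\eps,-\sqrt2,0$.
Hence
$$
\intf{w_0,t_j}=\intf{n_0,t_j}=2\intf{u_3,t_j},\qquad
3\intf{t_0,t_j}=2\intf{\eps u_3-u_0-\sqrt2\,u_2,\;t_j},
$$
which gives the right half of the table.
The remaining assertions follow from the first row of the table,
since every $w_i$ is orthogonal to every $v_j$.
\end{proof}

We choose $\PPP$ so that $w_0\in\overline{\PPP}$.
Then all $w_i$ belong to $\overline{\PPP}$, and $\sigma\in G$. We put
$$
\Pi_0:=T\cup\{t_0,\dots,t_3\},\qquad
\Pi_K:=\Pi_0\cup\{n_0,\dots,n_3\},\qquad K:=P(\Pi_K).
$$
The set $\Pi_0$ is admissible.
Its diagram consists of $T$, the simple edges $t_iu_i$, the double edges $t_iu_{i+2}$,
the bold edges $t_it_{i+2}$ and the dotted edges $t_iu_{i+1}$.
The set $\Pi_K$ is not admissible, because $\intf{n_i,u_i}=1$.

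\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \j in {1,...,7} \node[nd] (c\j) at (\j,0) {$c_{\j}$};
\node[nd] (v0) at (7.8,1) {$v_0$};  \node[nd] (u0) at (9.2,1) {$u_0$};
\node[nd] (v2) at (7.8,-1) {$v_2$}; \node[nd] (u2) at (9.2,-1) {$u_2$};
\node[nd] (t0) at (8.5,0) {$t_0$};  \node[nd] (t2) at (9.9,0) {$t_2$};
\node[nd] (v1) at (0.2,1) {$v_1$};  \node[nd] (u1) at (-1.2,1) {$u_1$};
\node[nd] (v3) at (0.2,-1) {$v_3$}; \node[nd] (u3) at (-1.2,-1) {$u_3$};
\node[nd] (t1) at (-0.5,0) {$t_1$}; \node[nd] (t3) at (-1.9,0) {$t_3$};
\draw (c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7);
\draw (c7)--(v0)--(u0)--(t0); \draw (c7)--(v2)--(u2)--(t2);
\draw (c1)--(v1)--(u1)--(t1); \draw (c1)--(v3)--(u3)--(t3);
\draw[dbl] (t0)--(u2); \draw[dbl] (t2)--(u0);
\draw[dbl] (t1)--(u3); \draw[dbl] (t3)--(u1);
\draw[bld] (t0)--(t2); \draw[bld] (t1)--(t3);
\end{tikzpicture}
\caption{The diagram of $\Pi_0$, without the dotted edges $t_iu_{i+1}$}\label{fig:core}
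\end{figure}

\subsection{The roots of $Q$}
We put
$$
S:=\{c_1,\dots,c_7,\;v_1,v_2,v_3,\;u_0,u_2,u_3,\;t_0\},\qquad d:=-n_0 .
$$
The set $S\cup\{d\}$ spans $V$, by $v_0=d+w_0$ and~\eqref{eq:e}.
By~\eqref{eq:wtn}, we have
\begin{equation}\label{eq:eta}
\eta:=2u_0+3t_0+2\sqrt2\,u_2+\sqrt2\,v_2=\sqrt2\,w_0+n_0 .
\end{equation}
We define three more vectors $p,q,y$ successively by
\begin{align*}
f_1&:=c_7+2v_2+3u_2+2\sqrt2\,t_0+\sqrt2\,u_0, & p&:=2f_1-w_0+c_6,\\
f_2&:=v_1+v_3+2(c_1+\dots+c_5)+c_6+p, & q&:=\sqrt2\,f_2-\eta,\\
f_3&:=c_2+2c_3+3c_4+4c_5+3c_6+2c_7+v_2+2p, & y&:=f_3-v_1,
\end{align*}
and put
$$
\Pi_Q:=S\cup\{d,p,q,y\},\qquad Q:=P(\Pi_Q).
$$

\begin{proposition}\label{prop:rootsQ}
The vectors $p,q,y$ are mutually orthogonal roots.
The set $\Pi_Q$ is admissible, and its diagram is given in Figure~\ref{fig:Q}.
Moreover we have
\begin{align}
d+q&=\sqrt2\,(v_1+v_3)+2\sqrt2\,(c_1+\dots+c_7+v_2+u_2)+2t_0,\label{eq:dq}\\
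d+\sqrt2\,p&=\sqrt2\,(c_6+2c_7+3v_2+4u_2)+5t_0+2u_0,\label{eq:dp}\\
d+\sqrt2\,y&=2\sqrt2\,(u_3+v_3+c_1+\dots+c_7+v_2+u_2)+3t_0+2u_0+2q.\label{eq:dy}
\end{align}
\end{proposition}

\begin{table}[ht]
$$
\begin{array}{c|ccccccccc}
 & c_1 & c_5 & c_6 & c_7 & v_1 & u_0 & u_2 & u_3 & d\\ \hline
d    & 0&0&0&0&0&-1&0&0&2\\
w_0  & 0&0&0&-1&0&0&0&0&0\\
\eta & 0&0&0&-\sqrt2&0&1&0&0&-2\\
f_1  & 0&0&-1&0&0&0&0&0&-\sqrt2\\
p    & 0&-1&0&0&0&0&0&0&-2\sqrt2\\
f_2  & 0&0&0&-1&0&0&0&-1&-2\sqrt2\\
q    & 0&0&0&0&0&-1&0&-\sqrt2&-2\\
f_3  & -1&0&0&0&0&0&-1&0&-4\sqrt2\\
y    & 0&0&0&0&-2&0&-1&0&-4\sqrt2
\end{array}
$$
\caption{The products with $S\cup\{d\}$}\label{table:Q}
\end{table}

\begin{proof}
Table~\ref{table:Q} is computed row by row from the definitions;
the products with the other elements of $S$ are $0$.
From it we get $\intf{p,p}=-\intf{p,w_0}=2$.
Thus $f_1,f_2,f_3$ are the null vectors of diagrams of type $\wt F_4$, $\wt D_8$, $\wt E_7$.
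The vector $p$ is orthogonal to $f_2,f_3,\eta,v_1$, and hence to $q$ and $y$.
The vector $q$ is orthogonal to $f_2,f_3,v_1$,
so that $\intf{q,y}=0$ and $\intf{q,q}=-\intf{q,\eta}=2$.
In the same way, $\intf{y,y}=-\intf{y,v_1}=2$.
Finally, the two sides of each of~\eqref{eq:dq}, \eqref{eq:dp}, \eqref{eq:dy}
have the same products with the spanning set $S\cup\{d\}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\node[nd] (u3) at (-1,0) {$u_3$}; \node[nd] (v3) at (0,0) {$v_3$};
\foreach \j in {1,...,7} \node[nd] (c\j) at (\j,0) {$c_{\j}$};
\node[nd] (v2) at (8,0) {$v_2$}; \node[nd] (u2) at (9,0) {$u_2$};
\node[nd] (t0) at (9,1.8) {$t_0$}; \node[nd] (u0) at (4,1.8) {$u_0$};
\node[nd] (q) at (-1,1.8) {$q$}; \node[nd] (d) at (1.5,1) {$d$};
\node[nd] (p) at (5,0.9) {$p$};
\node[nd] (v1) at (1,-0.9) {$v_1$}; \node[nd] (y) at (9,-0.9) {$y$};
\draw (u3)--(v3)--(c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7)--(v2)--(u2)--(y);
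\draw (t0)--(u0)--(q); \draw (u0)--(d); \draw (c5)--(p); \draw (c1)--(v1);
\draw[dbl] (u2)--(t0); \draw[dbl] (u3)--(q);
\draw[bld] (v1)--(y); \draw[bld] (q)--(d);
\end{tikzpicture}
\caption{The diagram of $\Pi_Q$, without the dotted edges $dp$ and $dy$}\label{fig:Q}
\end{figure}

\section{The polytope $Q$}\label{sec:Q}
From now on, $c_{[i,j]}$ stands for the list $c_i,c_{i+1},\dots,c_j$.

\begin{lemma}\label{lem:critQ}
The critical subdiagrams of $\Pi_Q$ are the dotted edges $dp$, $dy$
and the affine diagrams in Table~\ref{table:cuspsQ}.
Each row of this table is a cusp diagram.
\end{lemma}

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|lll}
1&\wt E_8:\ u_3,v_3,v_1,c_{[1,6]} & \wt F_4:\ d,u_0,t_0,u_2,v_2&\\
2&\wt E_8:\ u_3,v_3,v_1,c_{[1,5]},p & \wt F_4:\ c_7,v_2,u_2,t_0,u_0&\\
3&\wt E_8:\ v_3,c_{[1,7]},p & \wt F_4:\ q,u_0,t_0,u_2,y&\\
4&\wt E_8:\ v_1,c_{[1,7]},p & \wt C_4:\ u_2,t_0,u_0,q,u_3&\\
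5&\wt E_8:\ c_{[3,7]},p,v_2,u_2,y & \wt F_4:\ c_1,v_3,u_3,q,u_0&\\
6&\wt D_8:\ v_1,v_3,c_{[1,6]},p & \wt F_4:\ q,u_0,t_0,u_2,v_2&\\
7&\wt E_7:\ c_{[2,7]},p,v_2 & \wt F_4:\ t_0,u_0,q,u_3,v_3 & \wt A_1:\ v_1,y\\
8&\wt B_{11}:\ v_1,v_3,c_{[1,7]},v_2,u_2,t_0 & \wt A_1:\ q,d&\\
9&\wt B_9:\ q,u_3,v_3,c_{[1,6]},p & \wt B_3:\ v_2,y,u_2,t_0&\\
10&\wt B_7:\ p,c_{[4,7]},v_2,u_2,t_0 & \wt B_5:\ q,u_3,v_3,v_1,c_1,c_2&\\
11&\wt C_{12}:\ q,u_3,v_3,c_{[1,7]},v_2,u_2,t_0&&
\end{array}
$$
\caption{The cusp diagrams in $\Pi_Q$}\label{table:cuspsQ}
\end{table}

\begin{proof}
The simple and double edges form a cycle of length $14$, which contains both double edges,
with the four pendant nodes $v_1,p,y,d$.
Hence there are no critical cycles.
The two bold edges appear in rows 7 and 8.
Let $J$ be a connected affine subdiagram with at least three nodes.
It contains none of the pairs $\{v_1,y\}$, $\{q,d\}$, $\{d,p\}$, $\{d,y\}$.
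In particular, it does not branch at $u_0$.

Suppose that $J$ has only simple edges.
If it branches at both $c_1$ and $c_5$, it is the $\wt D_8$ of row 6.
If it branches only at $c_1$, then two of its arms have lengths $1$ and at most $2$,
and $J$ is one of the $\wt E_8$ of rows 1 and 2.
If it branches only at $c_5$, then $p$ is an arm of length $1$,
and the arms through $c_4$ and $c_6$ have lengths $(5,2)$, $(2,5)$ or $(3,3)$.
This gives rows 3 and 4, row 5, and row 7, respectively.

Suppose that $J$ has one double edge.
If $J$ is of type $\wt B$, then either it ends with $t_0$ and forks at $u_2$, $c_5$ or $c_1$,
or it ends with $q$ and forks at $c_1$ or $c_5$.
These five diagrams appear in rows 8, 9 and 10.
If $J$ is of type $\wt F_4$, it is a path of five nodes, with three on one side of the double edge.
Its middle node is $u_2$ (row 2), $t_0$ (rows 1, 3, 6), $u_3$ (row 5) or $q$ (row 7).

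If $J$ has two double edges, then it is of type $\wt C$ and is an arc of the cycle (rows 4 and 11).
The last assertion is read off from Figure~\ref{fig:Q}.
\end{proof}

\begin{proposition}\label{prop:Q}
The polyhedron $Q$ is an arithmetic Coxeter polytope, and $C(\Pi_Q)\subset\overline{\PPP}$.
\end{proposition}
\begin{proof}
Since $\Pi_Q$ is admissible, the null vectors $w_0$ and $f_1$ belong to $C(\Pi_Q)$.
Since $\intf{w_0,f_1}=-1$, we have $z:=w_0+f_1\in\PPP$.
By Table~\ref{table:Q}, the roots $c_6,c_7,d,p,q,y$ are not orthogonal to $z$,
and the other roots form a diagram of type $E_8+F_4$.
Hence Lemma~\ref{lem:volume} applies.

Suppose that $x$ is a bad vector.
By Lemmas~\ref{lem:cusp} and~\ref{lem:critQ}, it is not orthogonal to any affine subdiagram.
Hence it is orthogonal to $\{d,p\}$ or to $\{d,y\}$.
Then it is orthogonal to every root on the right-hand side of~\eqref{eq:dp} or~\eqref{eq:dy}.
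In both cases these roots include the $\wt F_4$ of row 2, which is a contradiction.
Therefore $C(\Pi_Q)\subset\overline{\PPP}$, and $Q$ is a non-compact Coxeter polytope.

We put $R:=\{t_0,u_0,q,d\}$.
The product of a root in $R$ and a root in $\Pi_Q\setminus R$ lies in $\sqrt2\,\Z$,
and all other products of roots in $\Pi_Q$ lie in $\Z$.
A cycle passes between $R$ and its complement an even number of times.
Hence all cyclic products are integers, and $Q$ is arithmetic by Theorem~\ref{thm:criterion}.
\end{proof}

\section{The polyhedron $K$}\label{sec:K}
\begin{lemma}\label{lem:critK}
Up to the action of $\sigma$, the critical subdiagrams of $\Pi_0$ are
the dotted edge $t_0u_1$, the diagram $\{c_7,v_2,u_2,t_0,u_0\}$ of type $\wt F_4$,
and the affine diagrams in Table~\ref{table:cuspsK} other than $\{t_3,n_0\}$.
Each row of this table is a cusp diagram in $\Pi_K$.
\end{lemma}

\begin{table}[ht]
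$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|lll}
1&\wt D_{10}:\ v_0,v_1,v_2,v_3,c_{[1,7]} & \wt A_1:\ t_0,t_2 & \wt A_1:\ t_1,t_3\\
2&\wt E_6:\ u_1,v_1,u_3,v_3,c_{[1,3]} & \wt E_6:\ c_{[5,7]},v_0,u_0,v_2,u_2&\\
3&\wt E_7:\ t_3,u_3,v_3,v_1,c_{[1,4]} & \wt B_5:\ c_6,c_7,v_0,v_2,u_2,t_0&\\
4&\wt E_8:\ u_3,v_3,v_1,c_{[1,6]} & \wt F_4:\ v_0,u_0,t_0,u_2,v_2&\\
5&\wt B_{11}:\ v_1,v_3,c_{[1,7]},v_2,u_2,t_0 & \wt A_1:\ t_3,n_0&\\
6&\wt B_{12}:\ v_1,v_3,c_{[1,7]},v_0,u_0,t_0,u_2&&
\end{array}
$$
\caption{Cusp diagrams in $\Pi_K$}\label{table:cuspsK}
\end{table}

\begin{proof}
Let $J$ be a critical subdiagram with at least three nodes.
It contains no pair $\{t_i,t_{i+2}\}$ or $\{t_i,u_{i+1}\}$.
It follows that $J$ has at most one double edge.
The simple edges of $\Pi_0$ form a tree, and each double edge closes a cycle of length $6$.
Hence $J$ is not a cycle.

Suppose that $J$ has only simple edges.
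If it branches at both $c_1$ and $c_7$, it is the $\wt D_{10}$.
Otherwise we can assume that it branches only at $c_1$.
Its arms through $v_1$ and $v_3$ have lengths at most $3$, and not both have length $3$.
This leaves the diagrams $\wt E_6$, $\wt E_7$, $\wt E_8$ of the table and their images by $\sigma^2$.

Suppose that $J$ has a double edge, which we can assume to be $t_0u_2$.
If $J$ is of type $\wt F_4$, then its middle node is $t_0$ or $u_2$,
which gives the two diagrams of this type in the statement.
If $J$ is of type $\wt B$ and ends with $t_0$, then it forks at $c_7$ or $c_1$ (rows 3 and 5).
If it ends with $u_2$, then it does not contain $v_2$, and hence forks at $c_1$ (row 6).
The last assertion follows from Figure~\ref{fig:core} and Table~\ref{table:K}.
\end{proof}

\begin{proposition}\label{prop:K}
The polyhedron $K$ has an interior point and is of finite volume.
\end{proposition}
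\begin{proof}
By Proposition~\ref{prop:rootsK}, the vector $z:=w_0+w_1+w_2+w_3$ belongs to $\PPP\cap C(\Pi_K)$,
and the roots of $\Pi_K$ orthogonal to it are $v_0,\dots,v_3$ and $c_{[2,6]}$.
They form a diagram of type $4A_1+A_5$. Hence Lemma~\ref{lem:volume} applies.

Suppose that $x\in C(\Pi_K)$ is bad.
The linear form $\ell:=-\intf{x,\,\cdot\,}$ is non-negative on $\Pi_K$.
If $\ell(n_0)=0$, then~\eqref{eq:dq}, \eqref{eq:dp} and~\eqref{eq:dy} show in turn that
$\ell(q)$, $\ell(p)$ and $\ell(y)$ are non-negative.
Thus $x\in C(\Pi_Q)$, which contradicts Proposition~\ref{prop:Q}.
By the symmetry $\sigma$, we conclude that $\ell(n_i)>0$ for all $i$.
Hence $x$ is orthogonal to a critical subdiagram $J$ of $\Pi_0$.
By Lemmas~\ref{lem:cusp} and~\ref{lem:critK}, we have $\ell(w_i)>0$ for all $i$,
and we can assume that $J$ is $\{c_7,v_2,u_2,t_0,u_0\}$ or $\{t_0,u_1\}$.

In the first case, $\ell(\eta)=0$, whereas~\eqref{eq:eta} gives
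$\ell(\eta)=\sqrt2\,\ell(w_0)+\ell(n_0)>0$.

In the second case, we compare coefficients in~\eqref{eq:e} and~\eqref{eq:wtn}.
From $\ell(t_0)=0$ and the first expression of $e$, we obtain
$$
\eps\,\ell(w_0)=\ell(v_0+2u_0)+\sqrt2\,\ell(v_2+2u_2)\le 2\sqrt2\,\ell(e).
$$
From $\ell(u_1)=0$ and the second expression of $e$, we obtain $\ell(e)\le\frac23\,\ell(w_0)$.
Hence $\eps\le 4\sqrt2/3<2$, which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
We put
$$
\Omega:=P(S),\qquad F:=\Omega\cap H_d.
$$
Every root of $\Pi_K\setminus(S\cup\{n_0\})$ has product at most $-2$ with $n_0$,
and each of $p,q,y$ has product at most $-2$ with $d$.
By Lemma~\ref{lem:nest}, we have
\begin{equation}\label{eq:local}
K=\Omega\cap H_{n_0}^-\quad\text{and}\quad Q=\Omega\cap H_d^-
\quad\text{in a neighborhood of } H_d=H_{n_0}.
\end{equation}
In particular, $F$ is a common facet of $K$ and $Q$.

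\begin{definition}
Let $X$ be a polyhedron.
An isometry $g\in G$ is a \emph{socket} (resp.~a \emph{plug}) of $X$
if $X$ coincides with $gK$ (resp.~with $gQ$) in a neighborhood of $gF$.
\end{definition}

\begin{lemma}\label{lem:glue}
Suppose that $g$ is a socket of $X$ and a plug of $Y$.
Then $X\cap Y=gF$, and $X\cup Y$ is a polyhedron that coincides with $g\Omega$ near $gF$.
Every root in $gS$ defines a facet of $X\cup Y$.
\end{lemma}
\begin{proof}
We can assume that $g=1$.
For $r\in S$, the diagram $\{r,d\}$ is elliptic, so that $H_r$ meets $F$.
A convex set that lies on one side of a hyperplane near a common point with this hyperplane
lies entirely on that side.
Hence~\eqref{eq:local} gives $X\subset\Omega\cap H_{n_0}^-$ and $Y\subset\Omega\cap H_d^-$,
and $X\cap Y=F$.
A segment from a point of $X$ to a point of $Y$ lies in $\Omega$ and meets $H_d$.
It therefore passes through $F$, and is contained in $X\cup Y$.
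Thus $X\cup Y$ is convex, and hence is a polyhedron.
It coincides with $\Omega$ near $F$ by~\eqref{eq:local}.
The last assertion holds because each $r\in S$ defines a facet of $\Omega$ that meets $F$.
\end{proof}

Since $X\cap Y=gF$, a socket or a plug $h$ of $X$ or $Y$ with $hF\cap gF=\emptyset$
remains a socket or a plug of $X\cup Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The isometries $1,\sigma,\sigma^2,\sigma^3$ are sockets of $K$.
The facets $\sigma^iF$ are pairwise disjoint, because $\intf{n_i,n_j}=-6$ for $i\ne j$.
Applying Lemma~\ref{lem:glue} four times, we see that
$$
P:=K\cup Q\cup\sigma Q\cup\sigma^2Q\cup\sigma^3Q
$$
is a polyhedron.
It has finite volume by Propositions~\ref{prop:Q} and~\ref{prop:K},
and it is not compact because it contains $Q$.
Near each of its points, $P$ coincides with one of $P(\Pi_0)$, $\sigma^i\Omega$ and $\sigma^iQ$.
These polyhedra are defined by admissible sets.
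Hence the dihedral angles of $P$ are $\pi/2$, $\pi/3$ and $\pi/4$.

The facets of $P$ are defined by the $19$ roots of $\Pi_0=\bigcup_i\sigma^iS$
and by the $12$ roots $\sigma^ip$, $\sigma^iq$, $\sigma^iy$.
These $31$ roots are distinct.
Indeed, by Lemma~\ref{lem:nest}, the hyperplanes of $\sigma^ip$, $\sigma^iq$, $\sigma^iy$
lie in the complement of $H_{n_i}^-$,
and these four complements are disjoint from $K$ and from each other.

All these roots lie in the $\Q(\sqrt2)$-span of $T$,
so that the cyclic products of $P$ belong to $\Q(\sqrt2)$.
The hexagon
\begin{equation}\label{eq:hexagon}
c_7,\ v_0,\ u_0,\ t_0,\ u_2,\ v_2
\end{equation}
has five simple edges and one double edge, and hence its cyclic product is $\sqrt2$.
Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\begin{remark}
The hexagon~\eqref{eq:hexagon} is the diagram of the non-arithmetic Coxeter simplex in $\HH^5$.
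Fisher, Lafont, Miller and Stover~\cite{FLMS} showed that the group of this simplex
is not commensurable with any of the hybrid lattices of~\cite{GPS}.
\end{remark}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:proofgrowth}
\subsection{A polytope with two plugs}
We consider the following generators of the Coxeter group $\Gamma(Q)$:
$$
\alpha:=s_{t_0},\qquad \beta:=s_{u_0},\qquad \gamma:=s_q,\qquad \delta:=s_d.
$$
The products $\alpha\beta$, $\beta\gamma$, $\beta\delta$ have order $3$,
the products $\alpha\gamma$, $\alpha\delta$ have order $2$, and $\gamma\delta$ has infinite order.
Hence $\tau:=\gamma\beta\alpha\delta\beta\gamma$ is an involution. We put
$$
\EEE:=\{1,\ \gamma,\ \gamma\beta,\ \gamma\beta\alpha,\ \gamma\beta\delta,\
\gamma\beta\alpha\delta,\ \gamma\beta\alpha\delta\beta,\ \tau\},
\qquad D:=\bigcup_{g\in\EEE}gQ .
$$

\begin{proposition}\label{prop:D}
The set $D$ is a Coxeter polytope, and $1$ and $\tau$ are plugs of $D$.
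The sets $F$, $\tau F$ and $\gamma F$ are pairwise disjoint, and lie in the boundary of $D$.
\end{proposition}
\begin{proof}
The only braid move that applies to the words
$\gamma\beta\alpha\delta\beta\gamma$ and $\gamma\beta\delta\alpha\beta\gamma$
is the interchange of $\alpha$ and $\delta$.
By Tits' solution of the word problem (see~\cite[Chapter 2]{AB}),
they are the only reduced expressions of $\tau$.
Thus $\EEE$ is the set of all $g\in\Gamma(Q)$ such that
the chamber $gQ$ lies on a minimal gallery from $Q$ to $\tau Q$,
that is, such that no mirror of $\Gamma(Q)$ separates $gQ$ from both $Q$ and $\tau Q$.
Consequently $D$ is convex, and $\tau D=D$.

We number the elements of $\EEE$ from $1$ to $8$ in the order listed.
The pairs of adjacent chambers in $D$ are
$$
12,\ 78\ \ (\text{by }\gamma),\qquad 23,\ 67\ \ (\text{by }\beta),\qquad
34,\ 56\ \ (\text{by }\alpha),\qquad 35,\ 46\ \ (\text{by }\delta).
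$$
A dihedral angle of $D$ is formed by $k$ consecutive chambers around a ridge of angle $\pi/m$,
where $k<m\le 4$. We have to show that $k$ divides $m$.
The ridge corresponds to a pair of roots of $\Pi_Q$.
If $m=4$, then only one of these roots is in $R=\{t_0,u_0,q,d\}$, and hence $k\le 2$.
If $m=3$ and $k>1$, then both roots are in $R$,
and the pair of reflections is $\{\beta,\gamma\}$, $\{\beta,\alpha\}$ or $\{\beta,\delta\}$.
The maximal galleries in $D$ with more than one chamber for these three pairs are
$$
123,\ 678;\qquad 234,\ 567;\qquad 235,\ 467.
$$
Hence $k=2$ does not occur for $m=3$, and $D$ is a Coxeter polytope.

Every element of $\EEE\setminus\{1\}$ has a reduced expression beginning with $\gamma$.
Hence the corresponding chambers lie in $H_{-q}^-$,
which is disjoint from $F$ by Lemma~\ref{lem:nest}.
Thus $Q$ is the only chamber of $D$ that meets $F$, and $1$ is a plug.
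Since $\tau D=D$, the chamber $\tau Q$ is the only one that meets $\tau F$, and $\tau$ is a plug.
It follows that $F$, $\tau F$ and $\gamma F$ are pairwise disjoint.
Finally, $\gamma F$ lies in the boundary of $D$ because $\gamma\delta\notin\EEE$.
\end{proof}

\subsection{Chains}
For a sequence $\bi=(i_1,\dots,i_k)\in\{1,2,3\}^k$, we put
$$
g_0:=1,\qquad g_j:=g_{j-1}\,\sigma^{i_j}\,\tau\quad(j=1,\dots,k).
$$
The polytope $g_{j-1}\sigma^{i_j}D$ has the plugs $g_{j-1}\sigma^{i_j}$ and $g_j$,
which are sockets of $g_{j-1}K$ and $g_jK$, respectively.
Using Lemma~\ref{lem:glue}, we glue successively
$$
g_0K,\quad g_0\sigma^{i_1}D,\quad g_1K,\quad\dots,\quad g_{k-1}\sigma^{i_k}D,\quad g_kK,
$$
and then attach $hQ$ at each of the $2k+4$ unused sockets $h=g_j\sigma^i$.
We denote the resulting polyhedron by $P_{\bi}$.
Near each of its points, it coincides with a copy of $P(\Pi_0)$, $\Omega$, $Q$ or $D$.
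Hence $P_{\bi}$ is a non-compact Coxeter polytope of volume
\begin{equation}\label{eq:vk}
\nu_k:=(k+1)\vol(K)+(10k+4)\vol(Q).
\end{equation}
All roots of $\Pi_0$ define facets of $P_{\bi}$.
Therefore the hexagon~\eqref{eq:hexagon} shows that $P_{\bi}$ is not quasi-arithmetic.
Moreover $\Gamma_{\bi}:=\Gamma(P_{\bi})$ contains the group
$$
\Gamma_T:=\langle s_r\mid r\in T\rangle,
$$
which does not depend on $\bi$.

\begin{lemma}\label{lem:nondiscrete}
If $\bi,\bj\in\{1,2,3\}^k$ are distinct,
then no discrete subgroup of $G$ contains both $\Gamma_{\bi}$ and $\Gamma_{\bj}$.
\end{lemma}
\begin{proof}
Let $m$ be the first position at which $\bi$ and $\bj$ differ, and put $h:=g_{m-1}\sigma^{i_m}$.
The piece attached at the socket $h$ of $g_{m-1}K$ is $hD$ in $P_{\bi}$, and is $hQ$ in $P_{\bj}$.
Hence $h^{-1}\Gamma_{\bj}h$ contains $s_r$ for all $r\in\Pi_Q\setminus\{d\}$,
and in particular it contains $\gamma$.
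By Proposition~\ref{prop:D}, the set $h\gamma F$ lies in the boundary of $P_{\bi}$,
so that $h^{-1}\Gamma_{\bi}h$ contains $\gamma\delta\gamma$.
Thus a group containing $\Gamma_{\bi}$ and $\Gamma_{\bj}$ contains $h\Gamma(Q)h^{-1}$.
If this group were discrete,
then the lattices $\Gamma_{\bi}$ and $h\Gamma(Q)h^{-1}$ would both have finite index in it.
This is impossible, because $Q$ is arithmetic and $P_{\bi}$ is not.
\end{proof}

\subsection{Counting the commensurability classes}
\begin{lemma}\label{lem:U}
There exists a neighborhood $U$ of $1$ in $G$ such that
$\Lambda\cap U=\{1\}$ holds for every discrete subgroup $\Lambda$ of $G$ containing $\Gamma_T$.
\end{lemma}
\begin{proof}
We first show that $\Gamma_T$ acts irreducibly on the Lie algebra
$\mathfrak g\cong\bigwedge^2V$ of $G$.
Let $W\ne0$ be an invariant subspace, and put
$W_r:=\{x\in r^\perp\mid r\wedge x\in W\}$ for $r\in T$.
For $\omega\in W$, we have $\omega-s_r\omega=r\wedge x$,
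where $x\in r^\perp$ is the contraction of $\omega$ with $r$.
Since $T$ spans $V$, some $W_r$ is non-zero.
Since $T$ is connected by simple edges, it lies in one orbit of $\Gamma_T$,
and hence all $W_r$ have the same dimension.
The $13$ roots in $T\setminus\{u_3,v_3\}$ form a basis of $u_3^\perp$ with a connected diagram.
Their reflections therefore act irreducibly on $u_3^\perp$, and they preserve $W_{u_3}$.
Thus $W_r=r^\perp$ for all $r\in T$, and $W=\bigwedge^2V$.

By the compactness of the unit sphere of $\mathfrak g$,
there exists a finite subset $B\subset\Gamma_T$ such that
$\Ad(B)\xi$ spans $\mathfrak g$ for every non-zero $\xi\in\mathfrak g$.
We fix an operator norm on $\operatorname{End}(V)$,
and choose $g\in\Lambda\setminus\{1\}$ for which $\rho:=\|g-1\|$ is minimal.
For small $\rho$, the commutator of any two of the elements $bgb^{-1}$ with $b\in B$
lies within a distance $C\rho^2$ of $1$, where $C$ depends only on $B$.
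If $\rho$ is smaller than a constant depending only on $B$,
these commutators are therefore trivial by the minimality of $\rho$.
Then the vectors $\Ad(b)\log g$ commute with each other and span $\mathfrak g$,
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We choose an open neighborhood $U'$ of $1$ in $G$ such that
$$
gs_rg^{-1}s_r\in U\quad\text{for all } g\in U'U'^{-1}\text{ and } r\in T.
$$
Let $\mu$ be the Haar measure of $G$, normalized so that
$\mu(\Gamma(X)\backslash G)=\vol(X)$ for Coxeter polytopes $X$.

Let $I$ be a non-empty subset of $\{1,2,3\}^k$
such that the polytopes $P_{\bi}$ with $\bi\in I$ are commensurable with each other.
Let $\Lambda$ be the commensurator in $G$ of one of their groups.
By the theorem of Margulis~\cite[Chapter IX]{Mar},
the commensurator of a non-arithmetic lattice in $G$ is discrete.
Hence $\Lambda$ is a lattice with $\mu(\Lambda\backslash G)\le \nu_k$.
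For each $\bi\in I$, there exists $h_{\bi}\in G$ such that
$$
\Gamma_T\subset\Gamma_{\bi}\subset\Lambda_{\bi}:=h_{\bi}^{-1}\Lambda h_{\bi}.
$$
We claim that the map
$$
I\times U'\to\Lambda\backslash G,\qquad (\bi,a)\mapsto\Lambda h_{\bi}a
$$
is injective.
Suppose that $\Lambda h_{\bi}a=\Lambda h_{\bj}b$, and put $g:=ab^{-1}$.
Then $\Lambda_{\bi}=g\Lambda_{\bj}g^{-1}$.
For every $r\in T$, the element $gs_rg^{-1}s_r$ lies in $\Lambda_{\bi}\cap U$,
and is trivial by Lemma~\ref{lem:U}.
Hence $gr=\pm r$.
The sign does not depend on $r$, because $T$ is connected.
Since $g$ preserves $\PPP$, we obtain $g=1$.
Thus $a=b$ and $\Lambda_{\bi}=\Lambda_{\bj}$,
and Lemma~\ref{lem:nondiscrete} gives $\bi=\bj$.

The claim implies that $|I|\,\mu(U')\le \nu_k$.
Therefore the $3^k$ polytopes $P_{\bi}$ of volume $\nu_k$
form at least $3^k\mu(U')/\nu_k$ commensurability classes.
By~\eqref{eq:vk}, the volume $\nu_k$ is a linear function of $k$.
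Hence this number exceeds $2^k$ for large $k$, and the theorem follows.
\end{proof}

\end{document}
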